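\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Uu}{\mathrm{U}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
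\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Prasad's multiplicity formula for $\Uu_2$, $\SO_4$ and $\Sp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lu's theorems on Prasad's conjecture for $\Uu_2$, $\SO_4$ and $\Sp_4$, by comparing two representations of a group of self-twists. For one family of parameters of a non-split $\SO_4$ the stated formula is false, and we correct it.
\end{abstract}
\maketitle
\subsection*{Keywords} Galois periods, quadratic base change, self-twists, theta correspondence
\subsection*{MSC} 22E50, 11F70, 11F27
\tableofcontents

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$. Let $E/F$ be a quadratic extension, with nontrivial automorphism $\sigma:x\mapsto\bar x$ and quadratic character $\omega$. For a connected reductive $F$-group $H$, a representation $\pi$ of $H(E)$ is called $H(F)$-distinguished when $\Hom_{H(F)}(\pi,\C)\neq0$.

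These spaces are part of the harmonic analysis on spherical varieties \cite{SV17}. Prasad \cite{Pra15} predicts their dimensions from the extensions of the parameter of $\pi$ to a quasi-split group $H^{op}$ over $F$. His conjecture has been studied for $\SL_n$ in \cite{AP03,AP18,Lu18}, for $\Uu_n$ in \cite{FLO12,BP20} and for $\GSp_4$ in \cite{Lu20}. We return to the three cases treated by Lu \cite{Lu19}:
\begin{itemize}
\item $H=\Uu_2$ is quasi-split and $H^{op}=\GL_2$;
\item $H=H^{op}$ is any quasi-split form of $\SO_4$;
\item $H=H^{op}=\Sp_4$.
\end{itemize}
Let $\theta$ be the Galois involution of $H(E)$, and let $N$ be a maximal unipotent subgroup of $H$.

Parameters are defined on $WD_F=W_F\times\SL_2(\C)$, up to conjugacy by the dual group. Write $C_\phi$ for the centralizer of $\phi$ and $S_\phi$ for its component group. Let $(\phi_\pi,\lambda)$ be the enhanced parameter of $\pi$, normalized by a Whittaker character trivial on $N(F)$, and put $C=C_{\phi_\pi}$ and $S=S_{\phi_\pi}$. Let $F(\phi_\pi)$ be the fibre over $\phi_\pi$ of the base change map $\Phi:\phi\mapsto\phi|_{WD_E}$. A lift $\phi\in F(\phi_\pi)$ makes $\sigma$ act on $C$, with fixed group $C_\phi$. Put
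\[
m(\lambda,\phi)=\dim\Hom_{S_\phi}(\lambda,\C),\qquad d_0(\phi)=|\Coker(S_\phi\to S^\sigma)|.
\]
The degree $\deg\Phi(\phi)$ is the number of sheets of $\Phi$ over its image, near $\phi$. To compute it, let $\mathfrak t$ be a Cartan subalgebra of $\mathrm{Lie}\,C_\phi$. By Luna's slice theorem (compare \cite[\S10]{Pra15}), the parameters near $\phi$ are the $\phi_t(w)=\exp(t\log|w|)\phi(w)$ with $t\in\mathfrak t$ small, and $\phi_t$ is equivalent to $\phi_{t'}$ exactly when $t$ and $t'$ are $C_\phi$-conjugate. The same description holds over $E$. Hence
\begin{equation}\label{deg}
\deg\Phi(\phi)=[W:W_\phi],
\end{equation}
where $W$ and $W_\phi$ are the groups of automorphisms of $\mathfrak t$ induced by its normalizers in $C$ and $C_\phi$.

Call a parameter of $\SO_4(E)$ \emph{exceptional} if it is $\beta\oplus\beta\oplus\kappa\oplus\kappa^\sigma$ for characters with $\beta^2=\kappa^2=1$, $\beta=\beta^\sigma$ and $\kappa\neq\kappa^\sigma$. Its determinant is then nontrivial, so there are no exceptional parameters when $H$ splits over $E$.

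\begin{thm}\label{main}
Let $H$ be $\Uu_2$ or $\SO_4$, and let $H'$ be its nontrivial pure inner form. Let $\pi$ be an irreducible representation of $H(E)$ in a generic $L$-packet.
\begin{enumerate}[(i)]
\item If $\pi$ is $H(F)$-distinguished, then $\pi^\vee\cong\pi^\theta$ and $F(\phi_\pi)\ne\emptyset$.
\item If $F(\phi_\pi)\neq\emptyset$ and $\pi$ is generic for a character of $N(E)/N(F)$, then $\pi$ is $H(F)$-distinguished.
\item If $\phi_\pi$ is not exceptional, then
\begin{equation}\label{identity}
\dim\Hom_{H(F)}(\pi,\C)+\dim\Hom_{H'(F)}(\pi,\C)=\sum_{\phi\in F(\phi_\pi)}m(\lambda,\phi)\frac{\deg\Phi(\phi)}{d_0(\phi)}.
\end{equation}
If $\phi_\pi$ is exceptional, this holds once $d_0(\phi)$ is replaced by $|\Coker(S_\phi\to S)|$ for those $\phi$ with $C_\phi$ infinite.
\end{enumerate}
\end{thm}

\begin{thm}\label{sp4}
If $\pi$ is an irreducible tempered $\Sp_4(F)$-distinguished representation of $\Sp_4(E)$, then
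\[
\dim\Hom_{\Sp_4(F)}(\pi,\C)=\sum_{\phi\in F(\phi_\pi)}m(\lambda,\phi)\frac{\deg\Phi(\phi)}{d_0(\phi)}.
\]
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Lu19}, except that no correction is made there for exceptional parameters. Remark \ref{counter} shows that the correction is necessary.

Following Anandavardhanan and Prasad, Lu places $\pi$ inside a representation $\tau$ of a larger group. He then evaluates the two sides separately for each shape of parameter, with further cases when $p=2$, using \cite{FLO12} and the conjecture for $\SL_2$. We keep the first step and replace the enumeration by a bijection. The characters for which $\tau$ has a $\GL_2$-period correspond to the ways of writing its parameter as a twisted base change. The self-twists of $\tau$ permute these, and the orbits are the lifts $\phi$ up to twisting by $\omega$. The formula then reduces to Frobenius reciprocity, once we know the sign by which a self-twist acts on a period (Lemma \ref{sign}).

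For Theorem \ref{main}, the only results on periods and theta lifts that we quote are classical ones for $\GL_2$. For Theorem \ref{sp4} we also quote, as Lu does, results on $\GSp_4$, on $\GL_4$ and on the theta correspondence. We use nothing that is proved in \cite{Lu19}.

\begin{rem}
Part (a) of Lemma \ref{sign} is a form of \cite[Proposition 3.1]{AP03}. Part (b) was suggested by the behaviour under twisting of the unitary periods of \cite{FLO12}. Its proof uses the passage from Whittaker functionals to periods found in \cite{Lu17,Lu18}. The see-saw in \S4 is due to Lu \cite{Lu18,Lu20}; what we add to it is the action of the self-twists.
\end{rem}

Section 2 contains the facts on $\GL_2$ and the case of $\Uu_2$. Section 3 treats all the forms of $\SO_4$ together, and Section 4 proves Theorem \ref{sp4}.

\section{Prasad's formula for $\Uu_2$}
Write $E=F(\delta)$ with $\bar\delta=-\delta$. Fix a nontrivial character $\psi$ of $F$ and put $\psi_0(x)=\psi(\tr_{E/F}\delta x)$. Fix $a\in F^\times$ with $\omega(a)=-1$. Let $x^\iota$ be the adjugate of a $2\times2$ matrix $x$, and put
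\[
J=\begin{pmatrix}0&\delta\\-a/\delta&0\end{pmatrix},\qquad
D=\{x\in\Mat_2(E):xJ=J\bar x\},\qquad
\mathcal V=\{x\in\Mat_2(E):\bar x=x^\iota\}.
\]
Since $J\bar J=\det J=a$, the algebra $D$ is the quaternion division algebra over $F$. The group $\GL_2(E)$ acts on $\mathcal V$ by $x\mapsto gx\bar g^\iota$, and right multiplication by $\left(\begin{smallmatrix}0&\delta\\-\delta&0\end{smallmatrix}\right)$ turns this into the usual action on Hermitian matrices. The stabilizers of $1$ and $J$ are therefore $\Uu_2(F)$ and its pure inner form.

For use in \S3 we let $K$ be $F$, or $F\times F$, or a quadratic field extension of $F$. Put $L=K\otimes_FE$, $D_K=D\otimes_FK$ and $\omega_{L/K}=\omega\circ N_{K/F}$. A parameter over a product of fields is a tuple of parameters, called its components. A subscript $L$ or $E$ denotes base change, so $\nu_L=\nu\circ N_{L/K}$ for a character $\nu$ of $K^\times$. The restriction of a character $\mu$ to $K^\times$ is written $\mu|_K$.

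If $K$ is a quadratic field, then $a$ is a norm from $L$ to $K$. The classification of Hermitian forms gives $g_0\in\GL_2(L)$ with $J=g_0\bar g_0^\iota$, and then
\begin{equation}\label{conj}
D_K=g_0\Mat_2(K)g_0^{-1},\qquad N_{L/K}(\det g_0)=a.
\end{equation}

\subsection{Periods for $\GL_2$}
Let $\tau$ be an irreducible generic representation of $\GL_2(L)$ with parameter $\rho$. For a character $\chi$ of $K^\times$ put
\[
M_\chi=\Hom_{\GL_2(K)}(\tau,\chi\circ\det),\qquad M'_\chi=\Hom_{D_K^\times}(\tau,\chi\circ\det).
\]
The centre acts by scalars and $K^\times/K^{\times2}$ is finite. So the forms invariant under $\SL_2(K)$ make up $\bigoplus M_\chi$, and those invariant under $\SL_1(D_K)$ make up $\bigoplus M'_\chi$.

A \emph{descent} of $\rho$ is a pair $(r,\mu)$, where $r$ is a parameter of $\GL_2(K)$, $\mu$ is a character of $L^\times$ and $\rho\cong r_L\mu$. We identify $(r,\mu)$ with $(r\nu,\mu\nu_L^{-1})$ for every character $\nu$ of $K^\times$. The \emph{character} of the descent is
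\[
\chi=\omega_{L/K}\cdot\det r\cdot\mu|_K.
\]
When $K$ is $F$ or $F\times F$, we call $r$
\begin{itemize}
\item \emph{regular} if no component is isomorphic to its twist by $\omega$;
\item \emph{induced} if some irreducible component is isomorphic to its twist by $\omega$;
\item \emph{special} otherwise, in which case some component is $\xi\oplus\xi\omega$ for a character $\xi$.
\end{itemize}
When $K$ is a quadratic field, every $r$ is called regular. Put $e(r)=2$ if $r$ is special and $e(r)=1$ otherwise.

\begin{thm}[Flicker, Hakim, Prasad]\label{gl2}
The space $M_\chi$ is a line if $\chi$ is the character of a descent $(r,\mu)$, and is zero otherwise. The same holds for $M'_\chi$, except that $M'_\chi=0$ when $r$ is induced.
\end{thm}
For a quadratic extension of fields see \cite{Fli91,Hak91,Pra92}, or \cite{Lu17} for a unified account. The case $K=F\times F$ follows by taking tensor products. For $K=E$ the assertion on $M_\chi$ is Schur's lemma. When $K$ is a quadratic field, the assertion on $M'_\chi$ follows from \eqref{conj}.

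\begin{lem}\label{unique}
A descent with character $\chi$ satisfies $\mu/\mu^\sigma=\det\rho/\chi_L$, and it can be represented with any solution $\mu$ of this equation. Once $\mu$ is fixed, each component of $r$ is determined by $\chi$ up to twisting by $\omega_{L/K}$. In particular, a descent is determined by its character.
\end{lem}
\begin{proof}
We may assume that $K$ is a field. The equation follows from $\det\rho=(\det r)_L\mu^2$. Two solutions differ by a $\sigma$-invariant character, hence by some $\nu_L$. Once $\mu$ is fixed, we know $r_L$ and $\det r$. Any other extension of $r_L$ is obtained by twisting some irreducible summands of $r$ by $\omega_{L/K}$, and the determinant forces us to twist all of them or none.
\end{proof}

\subsection{The action of self-twists}
Realize $\tau$ in its Whittaker model for $\psi_0\circ\tr_{L/E}$, a character of $L/K$. If $\rho\eta\cong\rho$, then $\eta^2=1$ and multiplication by $\eta\circ\det$ is an operator $T_\eta$ on this model. It satisfies $T_\eta\tau(g)=\eta(\det g)\tau(g)T_\eta$. Composition with $T_\eta$ thus carries $M_\chi$ to $M_{\chi\eta|_K}$, and likewise for $M'_\chi$.

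\begin{lem}\label{sign}
Let $(r,\mu)$ be a descent with character $\chi$.
\begin{enumerate}[(a)]
\item If $\rho\eta\cong\rho$ and $\eta|_K=1$, then $T_\eta$ acts trivially on $M_\chi$.
\item If $r$ is regular and $r\nu\cong r$, then $T_{\nu_L}$ acts on $M'_\chi$ by $\nu(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $K$ is a field. In this proof $N$ is the upper unipotent subgroup of $\GL_2$.

(a) The space $\tau_{N(K)}$ is a smooth representation of $L/K$, so it embeds in the product of its twisted coinvariants. These are indexed by $k\in K$. For $k\ne0$ we get the Whittaker line detected by $f\mapsto f(\diag(k,1))$, on which $T_\eta$ acts by $\eta(k)=1$. Hence $(T_\eta-1)(\tau(n)-1)$ vanishes on $\tau_{N(K)}$ for all $n\in N(L)$. For $\ell\in M_\chi$, the form $\ell\circ(T_\eta-1)$ is therefore invariant under both $N(L)$ and $\SL_2(K)$. These groups generate $\SL_2(L)$ and $\tau$ is generic, so the form is zero.

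(b) We have $\nu_L|_K=\nu^2=1$, so (a) applies to $\nu_L$. If $K$ is a quadratic field, then \eqref{conj} gives the sign $\nu_L(\det g_0)=\nu(a)$.

Let $K=F$. After twisting $\tau$ we may take $\mu=1$. Let $\pi'$ be the representation of $\GL_2(F)$ with parameter $r$, in its $\psi$-Whittaker model, and let $T_\nu$ be multiplication by $\nu\circ\det$ on it. Give $\mathcal V$ the quadratic form $\det$. Extend $\tau$ to $\GSO(\mathcal V)=(\GL_2(E)\times F^\times)/E^\times$ by letting $F^\times$ act by $\chi$. The group
\[
\mathcal R=\{(h,g)\in\GL_2(F)\times\GSO(\mathcal V):\det h=\simi g\}
\]
acts on the Schwartz space $\mathcal S(\mathcal V)$ by the Weil representation. This theta correspondence realizes base change \cite{Cog85}: there is a nonzero $\mathcal R$-map $\vartheta:\mathcal S(\mathcal V)\otimes\tau\to\pi'$. Since $r\not\cong r\omega$, the representation $\pi'$ remains irreducible under $\mathcal R$. So every such nonzero map is onto.

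For $c\in\{1,a\}$, compose $\vartheta$ with the Whittaker functional $f\mapsto f(\diag(c,1))$. An element $u\in F\cong N(F)$ acts on $\mathcal S(\mathcal V)$ as multiplication by $\psi(u\det x)$, so the composite factors through restriction to the quadric $\det x=c$. This quadric is the $\SO(\mathcal V)$-orbit of $1$ or of $J$. The stabilizer consists of the elements $(b,\det b^{-1})$ with $b$ in $\GL_2(F)$ or $D^\times$ respectively. Frobenius reciprocity now gives injective linear maps $\vartheta\mapsto\ell_1(\vartheta)\in M_\chi$ and $\vartheta\mapsto\ell_a(\vartheta)\in M'_\chi$.

The map $\vartheta'=T_\nu\circ\vartheta\circ(1\otimes T_{\nu_E})$ is again $\mathcal R$-equivariant, and
\[
\ell_c(\vartheta')=\nu(c)\,\ell_c(\vartheta)\circ T_{\nu_E}.
\]
For $c=1$, part (a) and injectivity give $\vartheta'=\vartheta$. The case $c=a$ is then the assertion.
\end{proof}

\subsection{The unitary groups}
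\begin{proof}[Proof of Theorem \ref{main} for $\Uu_2$]
Take $K=F$ and $\tau=\pi$. Hilbert's Theorem 90, applied to determinants, shows that $H(F)$ consists of the elements $z^{-1}b$ with $z\in E^\times$, $b\in\GL_2(F)$ and $\det b=z\bar z$. The same holds for $H'(F)$ with $b\in D^\times$. The two spaces in \eqref{identity} are thus $\bigoplus M_\chi$ and $\bigoplus M'_\chi$, summed over the $\chi$ with $\chi_E=\det\rho$. By Lemma \ref{unique}, the descents with such a character are those of the form $(r,1)$. They correspond to the subsets $\{r,r\omega\}$ of $F(\phi_\pi)$. Since $\pi^\theta\cong(\pi^\sigma)^\vee$, Theorem \ref{gl2} gives (i) and (ii).

Here $S=1$, so $m=d_0=1$. Also $\deg\Phi(r)=e(r)$ by \eqref{deg}. Indeed, for special $r$ we have $C=\GL_2(\C)$ and $C_r$ is a maximal torus, while for other $r$ either $\mathfrak t$ is central or $C=C_r$. According as $r$ is regular, special or induced, the set $\{r,r\omega\}$ therefore contributes $1+1$, $2$ or $1$ to the right side. This equals $\dim M_\chi+\dim M'_\chi$.
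\end{proof}

\section{Prasad's formula for $\SO_4$}
Let $K$ be the discriminant algebra of $H$, so that
\[
H(F)=\{g\in\GL_2(K):\det g\in F^\times\}/F^\times.
\]
The element $J\in H(E)$ is a cocycle, and it is nontrivial because $J\bar J=a$ is not a norm from $E$. So $H'(F)$ has the same description with $D_K^\times$ in place of $\GL_2(K)$.

The Langlands correspondence for $H$ is obtained by restriction, as in \cite{GK82}, with parameters lifted by \cite{Lab85}. It reads as follows, the first two statements being valid over $E$ as well.
\begin{itemize}
\item The parameters of $H$ are the Asai lifts $\phi=\As(r)$, where $r$ is a parameter of $\GL_2(K)$ with $\det r|_F=1$. We have $\As(r\nu)=\phi\otimes\nu|_F$, and $\phi$ determines $r$ up to twists with $\nu|_F=1$. We write $e(\phi)=e(r)$.
\item The group $C_\phi/\{\pm1\}$ consists of the tuples $c$ of elements of $\PGL_2(\C)$, one for each component of $r$, such that $crc^{-1}=r\nu_c$ with $\nu_c|_F=1$. The map $c\mapsto\nu_c$ identifies $C_\phi/{\pm C_\phi^\circ}$ with $I(r)=\{\nu:r\nu\cong r,\ \nu|_F=1\}$.
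\item We have $\phi_\pi=\As(\rho)$ for a generic $\tau$ as in \S2, and $\lambda$ is a character of $I=I(\rho)$. The representation $\pi$ is the $\lambda$-eigenspace in $\tau$ of the operators $T_\eta$, $\eta\in I$. The map $S_\phi\to S$ induces $\nu\mapsto\nu_L$.
\end{itemize}

\subsection{The multiplicities}
We use Frobenius reciprocity in the following form. If $I$ permutes the lines in a direct sum, then the multiplicity of $\lambda$ is the number of orbits for which the stabilizer of a line acts on it by $\lambda$.

\begin{prop}\label{count}
The left side of \eqref{identity} equals $\sum_{\phi\in F(\phi_\pi)}m(\lambda,\phi)e(\phi)$. Moreover, $\pi$ is $H(F)$-distinguished if and only if $F(\phi_\pi)\neq\emptyset$ and $\lambda$ is trivial on $Z=\{\eta\in I:\eta|_K=1\}$.
\end{prop}
\begin{proof}
The two spaces in \eqref{identity} are the $\lambda$-eigenspaces of $\bigoplus_{\chi|_F=1}M_\chi$ and $\bigoplus_{\chi|_F=1}M'_\chi$. By Theorem \ref{gl2} and Lemma \ref{unique}, both sums may be indexed by the descents with $\chi|_F=1$. An element $\eta\in I$ acts on these by $(r,\mu)\mapsto(r,\mu\eta)$, and every stabilizer is $Z$.

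Each such descent can be normalized so that $\det r|_F=1$ and $\mu|_E=1$. Indeed, put $\alpha=\det r|_F$ and $\beta=\mu|_E$. The conditions $\chi|_F=1$ and $\det\rho|_E=1$ say that $\alpha\cdot\beta|_F=1$ and $\alpha_E\beta^2=1$. Hence $\beta=\beta^\sigma$, so $\beta=\gamma_E$ and $\alpha=\gamma^{-2}$ for some $\gamma$. It suffices to twist by an extension $\nu$ of $\gamma$ to $K^\times$. Conversely, a normalized pair has $\chi|_F=1$.

Two normalized pairs give the same descent exactly when they differ by a $\nu$ with $\nu|_F\in\{1,\omega\}$. For fixed $r$, the possible $\mu$ form a single $I$-orbit. So the $I$-orbits of descents correspond to the subsets $\{\phi,\phi\omega\}$ of $F(\phi_\pi)$, where $\phi=\As(r)$. The stabilizer $Z$ is the image under $\nu\mapsto\nu_L$ of
\[
I^+(r)=\{\nu:r\nu\cong r,\ \nu|_F\in\{1,\omega\}\}.
\]
Define two characters of $I^+(r)$ by $\lambda'(\nu)=\lambda(\nu_L)$ and $\epsilon(\nu)=\nu(a)$. Then $\ker\epsilon=I(r)$, and $\phi$ is equivalent to $\phi\omega$ exactly when $\epsilon\ne1$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
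\begin{equation}\label{two}
\sum_{\phi'\in\{\phi,\phi\omega\}}m(\lambda,\phi')=[\lambda'=1]+[\lambda'=\epsilon].
\end{equation}

By Lemma \ref{sign}(a), the orbit contributes $[\lambda'=1]$ for $H$. This proves the second assertion. If $r$ is regular, it contributes $[\lambda'=\epsilon]$ for $H'$, by Lemma \ref{sign}(b). If $r$ is not regular, then $I^+(r)$ contains $(\omega,1)$ or $(1,\omega)$, so $\lambda'\ne\epsilon$. For induced $r$ the contribution for $H'$ is also zero. For special $r$, a component of $\rho$ is scalar, so $I=1$. Then $H$ and $H'$ each contribute $1$, and the total is twice \eqref{two}.
\end{proof}

\subsection{The degree}
Put $d(\phi)=1$ if $C_\phi$ is finite, and $d(\phi)=|\Coker(S_\phi\to S)|$ otherwise.

\begin{lem}\label{degso}
We have $\deg\Phi(\phi)=e(\phi)d(\phi)$. Moreover $d(\phi)=d_0(\phi)$, unless $C_\phi$ is infinite and $\phi_\pi$ is exceptional.
\end{lem}
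\begin{proof}
Suppose that $C_\phi$ is finite. Then $\deg\Phi(\phi)=e(\phi)=1$. Since $\sigma$ acts on $\mathrm{Lie}\,C$ by $-1$, the group $C^\circ$ is a torus on which $\sigma$ is inversion. If $\sigma(c)\in C^\circ c$, write $\sigma(c)=v^2c$ with $v\in C^\circ$. Then $vc\in C_\phi$, so $d_0(\phi)=1$.

Now let $C_\phi$ be infinite. Then $\mathfrak t\neq0$ has one coordinate for each reducible component of $r$, and $W$ acts by changes of sign. As $-1\in C_\phi$, the number $d(\phi)$ is the index of the image of $C_\phi$ in $I$.

Suppose that $I$ contains some $\eta\ne1$. Since $\eta|_E=1$, each component of $\eta$ is nontrivial and determines $\eta$. At a reducible component of $\rho$ it must be the ratio of the two characters. So $|I|=2$ and $r$ is not special. An element of $C$ preserves or exchanges the two lines of every reducible component according to its image in $I$. Thus $W=I$, and $W_\phi$ is the image of $C_\phi$. This gives $\deg\Phi(\phi)=d(\phi)$.

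Suppose that $I=1$, so $d(\phi)=1$. Then $W$ consists of all sign changes at the components of $r$ that become scalar over $L$. The sign change at a scalar component of $r$ lies in $W_\phi$. An element $c\in C_\phi$ normalizing $\mathfrak t$ changes the sign at a nonscalar component $\xi\oplus\xi\omega_{L/K}$ exactly when $\nu_c\ne1$. Since $(\nu_c)_L=1$ and $\nu_c|_F=1$, this means $\nu_c=\omega_{L/K}$. If $K$ is a field, such a $c$ exists, so $W=W_\phi$. If $K=F\times F$, such a $c$ exists only when both components of $r$ are isomorphic to their twists by $\omega$. In that case $W_\phi$ changes the signs at all components $\xi\oplus\xi\omega$ simultaneously, and otherwise it changes none of them. So $[W:W_\phi]$ is $2$ for special $r$ and $1$ for the others.

Finally, $d(\phi)=d_0(\phi)$ if $\sigma$ acts trivially on $S$. If $L$ is not a field, a reducible component of $\rho$ gives a torus in $C$ containing $-1$, so $S=I$ has order at most $2$. If $L$ is a field, then $r$ is reducible and $\phi=\gamma\oplus\gamma^{-1}\oplus\phi_0$ with $\dim\phi_0=2$. The group $S$ embeds in a product of copies of $\{\pm1\}$, indexed by the distinct irreducible orthogonal summands of $\phi_\pi$, and $\sigma$ permutes these summands. The action is therefore trivial unless $(\phi_0)_E=\kappa\oplus\kappa^\sigma$ with $\kappa\neq\kappa^\sigma$ quadratic. If $\gamma_E^2\ne1$ it is still trivial, since then $|S|=2$. This leaves only the exceptional parameters.
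\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\SO_4$]
Proposition \ref{count} and Lemma \ref{degso} give (iii). The character $\lambda$ is trivial on $Z$ exactly when it is evaluation at some $k\in K^\times$. Equivalently, some functional $f\mapsto f(\diag(k,1))$ is nonzero on $\pi$, that is, $\pi$ is generic for a character $\psi'$ of $N(E)/N(F)$. So Proposition \ref{count} gives (ii) and the second claim of (i).

If $\pi$ is distinguished, a descent gives $\rho^\sigma\cong\rho^\vee\chi_L$ with $\chi_L|_E=1$. Thus $\pi^\theta$ and $\pi^\vee$ lie in the same packet, which is a singleton if $I=1$. If $I\neq1$, every component of $\rho$ has a nontrivial self-twist, so $\pi$ is tempered and $\pi^\vee$ is its complex conjugate. Then $\pi^\theta$ and $\pi^\vee$ are both $\psi'^{-1}$-generic, and hence isomorphic.
\end{proof}

\begin{rem}\label{counter}
Let $F=\mathbb Q_3$ and $E=F(\sqrt3)$, and let $\kappa$ be a ramified quadratic character of $E^\times$. Then $\kappa(-1)=-1$, so $\kappa^\sigma\ne\kappa$. Let $K$ be the field defined by $\det\Ind\kappa$, and take $\phi_\pi=1\oplus1\oplus\kappa\oplus\kappa^\sigma$ and $\lambda=1$. The lifts are $1\oplus1\oplus\Ind\kappa$ and its twist by $\omega$. For each of them $C_\phi=\SO_2\times\{\pm1\}$ and $C=\mathrm S(\Oo_2\times\Oo_1\times\Oo_1)$, with $\sigma$ exchanging the last two factors. So $\deg\Phi(\phi)=2$ and $d_0(\phi)=1$. The uncorrected right side of \eqref{identity} is $4$, whereas the left side is $2$ by Proposition \ref{count}.

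Defining the degree as the length of the scheme-theoretic fibre does not change this example, and it would break \eqref{identity} even for split $H$. Indeed, if $\xi^2=\omega$, then $1\oplus1\oplus\xi_E\oplus\xi_E$ has two lifts. At each of them $d_0=2$ and $\Phi$ looks like $\C^2\to\C^2/\{\pm1\}$, whose fibre over the origin has length $3$. The two sides would be $2$ and $3$.
\end{rem}

\section{Prasad's formula for $\Sp_4$}
Let $\pi$ be as in Theorem \ref{sp4}. Choose an irreducible tempered representation $\tau$ of $\GSp_4(E)$ containing it, with parameter $\rho$. A parameter of $\GSp_4$ is determined by its underlying representation and its similitude character \cite[Lemma 6.1]{GT11a}. Call $\rho$ \emph{endoscopic} if $\rho=\rho_1\oplus\rho_2$ with $\dim\rho_i=2$ and $\det\rho_i=\simi\rho$. The pair $\{\rho_1,\rho_2\}$ is then unique, and we write $\tau_1,\tau_2$ for the corresponding representations of $\GL_2(E)$.

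Let $\chi$ be a character of $F^\times$, with an extension $\tilde\chi$ to $E^\times$. A representation $x$ of $WD_E$ has \emph{type} $\chi$ if $x\tilde\chi^{-1}$ is conjugate-orthogonal in the sense of \cite[\S3]{GGP12}. Let $X$ be the set of $\chi$ such that $\rho$ has type $\chi$ and $\chi^2=\simi\rho|_F$. Put $B_\chi=M'_\chi(\tau_1)\otimes M'_\chi(\tau_2)$ if $\rho$ is endoscopic, and $B_\chi=0$ otherwise. We quote \cite[Theorem 1.1]{Lu20}, in the form recalled at the start of \cite[\S4]{Lu19} and with the double multiplicity expressed through Theorem \ref{gl2}.

\begin{thm}[Lu]\label{gsp4}
The space $\Hom_{\GSp_4(F)}(\tau,\chi\circ\simi)$ has dimension $1+\dim B_\chi$ if $\tau$ is generic and $\chi\in X$. Otherwise it is zero.
\end{thm}

The sum of these spaces is $M=\Hom_{\Sp_4(F)}(\tau,\C)$. Since $\pi$ is distinguished, $\tau$ is generic. Put $I=\{\eta:\rho\eta\cong\rho\}$, the isomorphism being one of $\GSp_4$-parameters, and $Z=\{\eta\in I:\eta|_F=1\}$. Let $T_\eta$ be multiplication by $\eta\circ\simi$ on the Whittaker model of $\tau$. By \cite[\S2]{GT10}, the group $S$ maps onto $I$, the character $\lambda$ factors through $I$, and $\pi$ is the $\lambda$-eigenspace of the $T_\eta$. So we must find $M$ as an $I$-module. Note that $I$ acts on $X$ by $\chi\mapsto\chi\eta|_F$, with stabilizers $Z$.

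\subsection{The automorphic side}
An element of $Z$ either fixes both $\rho_i$ or exchanges two non-isomorphic $\rho_i$. Let it act on $B_\chi$ by $T_\eta\otimes T_\eta$ in the first case, and trivially in the second.

\begin{prop}\label{auto}
As an $I$-module, $M\cong\bigoplus_{\chi\in X/I}\Ind_Z^I(\C\oplus B_\chi)$.
\end{prop}

For $n=4,6$ let $\Omega_n$ be the Weil representation of the split pair $\Sp_4(E)\times\Oo_n(E)$ for $\psi_0$, extended to pairs of similitudes with equal factors. Put $\Theta_n=(\Omega_n\otimes\tau)_{\Sp_4(E)}$. This is a representation of $\GO_n(E)$, on which each $T_\eta$ induces an isomorphism with the twist by $\eta$. For $n=4$ we use the space $(\Mat_2(E),\det)$. Then $\GO_4(E)$ is generated by $\iota$ and the maps $x\mapsto g_1xg_2^\iota$. We need four known facts.
\begin{enumerate}[(T1)]
\item On $\GSO_6(E)$, a quotient of $\GL_4(E)\times E^\times$, we have $\Theta_6=\Pi\boxtimes\simi\rho$, where $\Pi$ has parameter $\rho$. The representation $\Theta_4$ is zero unless $\rho$ is endoscopic. In that case it has a unique irreducible quotient $\Sigma$, which contains $\tau_1\boxtimes\tau_2$. The kernel of $\Theta_4\to\Sigma$ is zero, or else $\tau_1\cong\tau_2$ and the kernel is the other extension of $\tau_1\boxtimes\tau_1$ to $\GO_4(E)$. See \cite{GT11a,GT11b} and \cite[\S3]{Lu20}.
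\item Let $U$ be the standard maximal unipotent subgroup of $\SO_n$. For suitable nondegenerate characters, all trivial on $F$-points,
\[
(\Omega_6)_{U(E),\psi_U}\cong\ind_{N(E)}^{\Sp_4(E)}\psi_N,\qquad
(\Omega_4)_{N(E),\psi_N}\cong\ind_{U(E)\rtimes\langle-\iota\rangle}^{\Oo_4(E)}(\psi_U\otimes1).
\]
See \cite[\S2]{GRS97} and \cite{GT11b}. The reflection $-\iota$ appears because it fixes the base point $\left(\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\diag(1,-1)\right)$ of the relevant orbit in the Schr\"odinger model.
\item Let $\mathcal I$ be the representation of $\Sp_8(F)$ obtained by normalized induction from the character $|\det|^{1/2}$ of the Siegel parabolic. Let $R(V)$ be the space of $\Oo(V)$-coinvariants of the Weil representation of $\Sp_8(F)\times\Oo(V)$. There is an exact sequence $0\to R(V_6)\to\mathcal I\to R(D)\to0$, where $V_6$ is the split space of dimension $6$ over $F$. See \cite{KR92}.
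\item The space $\Hom_{\GL_4(F)}(\Pi,\chi\circ\det)$ is nonzero exactly when $\rho$ has type $\chi$. It is then spanned by the integral of Whittaker functions against $\chi^{-1}\circ\det$ over the mirabolic subgroup of $\GL_4(F)$, modulo its maximal unipotent subgroup. Here the Whittaker character is trivial on $F$-points. See \cite{Fli91,Mat11,AM17}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{auto}]
Embed $\Sp_4(E)$ in $\Sp_8(F)$ using the form $\tr_{E/F}(\delta\langle\ ,\ \rangle)$. The orbits of $\Sp_4(E)$ on Lagrangians $\Lambda$ are classified by $k=\dim_E(\Lambda\cap\delta\Lambda)\in\{0,1,2\}$. The open orbit $k=0$ gives the submodule $\ind_{\Sp_4(F)}^{\Sp_4(E)}\C$ of $\mathcal I$. For $k>0$ the subquotient is obtained by normalized induction from the Levi subgroup $\GL_k(E)\times\Sp_{4-2k}(E)$, with $\GL_k(E)$ acting by $|\det|_E^{3-(5-k)/2}$. This exponent is positive. By second adjointness and Casselman's criterion, these subquotients have neither $\Hom$ nor $\mathrm{Ext}^1$ to the tempered representation $\tau^\vee$. Thus $M=\Hom_{\Sp_4(E)}(\mathcal I,\tau^\vee)$. The see-saw identity and (T3) now give an exact sequence of $I$-modules
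\begin{equation}\label{seesaw}
0\longrightarrow\Hom_{\Oo(D)}(\Theta_4,\C)\longrightarrow M\longrightarrow\Hom_{\SO(V_6)}(\Theta_6,\C).
\end{equation}

For $\eta\in Z$, the operator $T_\eta$ fixes every Whittaker functional on $\tau$ whose character is trivial on $N(F)$. By (T2) it fixes such a functional on $\Pi$, so it acts on the Whittaker model of $\Pi$ as multiplication by $\eta\circ\det$. By (T1) and (T4), the last term of \eqref{seesaw} is a sum of lines indexed by $X$, and $Z$ acts trivially on each.

Let $\rho$ be endoscopic. Apply (T2) to the surjection $\Omega_4\otimes\Sigma^\vee\to\tau^\vee$ and take complex conjugates. This gives a nonzero Whittaker functional on $\Sigma$ fixed by $Z$ and by $-\iota$. It is also fixed by $\iota$, since $-1$ acts trivially on $\pi$ and hence on $\Sigma$. So $\Sigma$ is the space of functions $\mathcal W_1\otimes\mathcal W_2+\mathcal W_2\otimes\mathcal W_1$, where $\mathcal W_i$ is the Whittaker model of $\tau_i$. Here $\iota$ exchanges the variables, and $\eta\in Z$ multiplies by $\eta(\det g_1g_2)$.

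The $\SO(D)$-invariant forms on $\tau_1\boxtimes\tau_2$ make up $\bigoplus B_\chi$. Each $\ell_1\otimes\ell_2\in B_\chi$ extends to a unique $\Oo(D)$-invariant form on $\Sigma$, equal to $\ell_2\otimes\ell_1$ on the second summand. When $\tau_1\cong\tau_2$ these forms are symmetric, so the other extension in (T1) has no invariant form. Thus the first term of \eqref{seesaw} is $\bigoplus B_\chi$. The action of $Z$ is the one we defined: this is clear if $\eta$ fixes both $\rho_i$, and if it exchanges them we may take $\ell_2(f)=\ell_1(\eta f)$.

By Theorem \ref{gsp4}, $\dim M=|X|+\sum\dim B_\chi$. So the last arrow of \eqref{seesaw} is onto, and the sequence splits because $I$ is finite.
\end{proof}

\subsection{The Galois side}
Define descents $(r,\mu)$ as in \S2, with $r$ now a parameter of $\GSp_4(F)$ and with character $\omega\cdot\simi r\cdot\mu|_F$. Let $P$ be the set of descents, and let $P_\chi$ consist of those with character $\chi$. Put $e(r)=2$ if $r=r_1\oplus r_2$ is endoscopic with $(r_1,r_2)$ special, and $e(r)=1$ otherwise.

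The character of a descent satisfies $\chi^2=\simi\rho|_F$. Given such a $\chi$, we can solve $\mu/\mu^\sigma=\simi\rho/\chi_E$ and, as in Lemma \ref{unique}, represent all of $P_\chi$ with this $\mu$. When studying $P_\chi$ we twist so that $\mu=1$, and we put $s=\omega\chi$. Then $P_\chi$ is the set of extensions of $\rho$ that are symplectic with similitude $s$, modulo twisting by $\omega$.

\begin{lem}\label{fibre}
The set $P_\chi$ is nonempty exactly when $\chi\in X$. If $r\in P_\chi$ is not endoscopic, then $P_\chi=\{r\}$. If $r=r_1\oplus r_2$ is endoscopic, then $P_\chi=\{r,\ r_1\oplus r_2\omega\}$.
\end{lem}
\begin{proof}
Here ``symplectic'' refers to the similitude $s$ or $s_E$, and $y^*$ is the dual of $y$ twisted by it. Being symplectic, or of type $\chi$, amounts to stability under the relevant duality together with even multiplicity for the self-dual irreducibles of the wrong sign \cite[\S4]{GGP12}. So each property passes to complements and to largest common summands. We also use the identities
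\[
\omega\As(y_E)=\wedge^2y\oplus\omega\,\mathrm{Sym}^2y,\qquad
\wedge^2\Ind x=\Ind\wedge^2x\oplus\omega\As(x).
\]
By the first, a symplectic $y$ restricts to a representation of type $\chi$, so $P_\chi\ne\emptyset$ implies $\chi\in X$. By the second, $\Ind x$ is symplectic if $x$ is symplectic or of type $\chi$.

Conversely, let $\rho$ be symplectic and of type $\chi$, of any dimension. By induction it suffices to find a nonzero symplectic representation of $WD_F$ whose restriction is contained in $\rho$. As $\rho$ is $\sigma$-stable, there is an irreducible $y$ with $y_E\subset\rho$. We can use $y\oplus y^*$, unless $y_E\cong y_E^*$ and its irreducible summands $x$ occur only once in $\rho$. In that case we can use $y$. Indeed, if $y=\Ind x$, then $x$ is symplectic or of type $\chi$. If $y_E=x$, then $x$ is both, and $y$ preserves an alternating form with similitude $s$ or $s\omega$. The latter is impossible, because an irreducible $x$ cannot have both types $\chi$ and $\chi\omega$.

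Finally, let $r$ and $r'$ be two symplectic extensions, with largest common summand $\alpha$. Since $r\oplus r\omega\cong r'\oplus r'\omega$, we have $r=\alpha\oplus\beta$ and $r'=\alpha\oplus\beta\omega$, with $\alpha$ and $\beta$ symplectic. So either $r'\in\{r,r\omega\}$, or $\alpha\oplus\beta$ is the endoscopic decomposition of $r$.
\end{proof}

\begin{lem}\label{degsp}
Let $\phi$ be the image of $r$ in $\SO_5(\C)$. Then $\deg\Phi(\phi)/d_0(\phi)=e(r)$.
\end{lem}
\begin{proof}
We may take centralizers in $\Oo_5=\SO_5\times\{\pm1\}$. Then $C$ is a product of classical groups, and the ratio is multiplicative over the $\sigma$-orbits of factors. Two exchanged factors contribute $1$. For a stable factor and its fixed subgroup, \eqref{deg} gives
\[
\begin{array}{c|cccc}
&(\Oo_{i+j},\Oo_i\times\Oo_j)&(\Oo_{2n},\GL_n)&(\GL_2,\GL_1^2)&(\Sp_2,\GL_1)\\ \hline
\deg\Phi&\binom{\lfloor i/2\rfloor+\lfloor j/2\rfloor}{\lfloor i/2\rfloor}&2^n&2&2\\
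d_0&1&2&1&1
\end{array}
\]
The other possible pairs are $(G,G)$, $(\GL_n,\Oo_n)$ with $n\le2$, and $(\GL_2,\Sp_2)$. For these both numbers are $1$.

So the ratio is $1$ unless one of $(\GL_2,\GL_1^2)$, $(\Oo_4,\GL_2)$, $(\Oo_4,\Oo_2^2)$, $(\Oo_5,\Oo_2\times\Oo_3)$ and $(\Sp_2,\GL_1)$ occurs. Each of these takes up at least four dimensions, and then the ratio is $2$. The first four occur exactly when $\phi=1\oplus\alpha\oplus\alpha\omega$ with $\alpha=\xi\oplus\xi^{-1}\omega$. The last occurs exactly when $\phi$ has the same form with $\det\alpha=\omega$ and $\alpha_E$ irreducible. Since $r_1\oplus r_2$ has image $1\oplus(r_1^\vee\otimes r_2)$, together they say that $r$ is a twist of $(1\oplus\omega)\oplus\alpha$ with $\alpha$ not induced. This is the condition $e(r)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp4}]
A parameter of $\Sp_4(F)$ lifts to $\GSp_4(\C)$, uniquely up to twist \cite[\S2]{GT10}. So the $I$-orbits in $P$ correspond to the elements $\phi\in F(\phi_\pi)$. The stabilizer of $(r,\mu)$ is $\{\nu_E:r\nu\cong r\}$, which is the image of $S_\phi$. Let $Q_\chi$ be the permutation representation of $Z$ on $P_\chi$, with each element $r$ repeated $e(r)$ times. By Lemma \ref{degsp}, the right side of the theorem is the multiplicity of $\lambda$ in $\bigoplus_{\chi\in X/I}\Ind_Z^IQ_\chi$. By Proposition \ref{auto}, it remains to show that $Q_\chi\cong\C\oplus B_\chi$.

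Let $r\in P_\chi$. By Theorem \ref{gl2} and Lemmas \ref{unique} and \ref{fibre}, we have $B_\chi\ne0$ exactly when $r=r_1\oplus r_2$ is endoscopic with $(r_1,r_2)$ special or regular. In every other case $Q_\chi=\C$.

If $(r_1,r_2)$ is special, then $Q_\chi=\C^2$ with trivial action. One of the $\rho_i$ is scalar, so no $\eta\neq1$ fixes it, and $Z$ acts trivially on $B_\chi$.

If $(r_1,r_2)$ is regular, then $P_\chi$ has two elements. Each $\eta\in Z$ is $\nu_E$ with $\nu^2=1$, and it acts on $P_\chi$ by $r\mapsto r\nu$. If $\eta$ exchanges two non-isomorphic $\rho_i$, Lemma \ref{unique} lets us choose $\nu$ with $r_1\nu\cong r_2$. Then $\eta$ acts trivially on both $P_\chi$ and $B_\chi$. If $\eta$ fixes both $\rho_i$, the same lemma gives $\nu_i\in\{\nu,\nu\omega\}$ with $r_i\nu_i\cong r_i$. Then $\eta$ exchanges the two elements of $P_\chi$ exactly when $\nu_1\neq\nu_2$. By Lemma \ref{sign}(b) it acts on $B_\chi$ by $\nu_1(a)\nu_2(a)$, which is $-1$ in exactly that case.
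\end{proof}

\begin{rem}
The sign $-1$ does occur. Suppose that $\xi^2=\omega$, $\nu^2=1$ and $\nu_E\ne1$, and take $r_1=1\oplus\nu$ and $r_2=\xi\oplus\xi\nu\omega$. Then some distinguished constituent of $\tau$ is not generic for any character of $N(E)/N(F)$. This possibility is not accounted for in \cite[\S4]{Lu19}.
\end{rem}

\begin{thebibliography}{GRS97}
\bibitem[AM17]{AM17} U.~K. Anandavardhanan and N.~Matringe, \emph{Test vectors for local periods}, Forum Math. \textbf{29} (2017), 1245--1260.
\bibitem[AP03]{AP03} U.~K. Anandavardhanan and D.~Prasad, \emph{Distinguished representations for $\SL(2)$}, Math. Res. Lett. \textbf{10} (2003), 867--878.
\bibitem[AP18]{AP18} U.~K. Anandavardhanan and D.~Prasad, \emph{Distinguished representations for $\SL(n)$}, Math. Res. Lett. \textbf{25} (2018), 1695--1717.
\bibitem[BP20]{BP20} R.~Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.
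\bibitem[Cog85]{Cog85} M.~Cognet, \emph{Repr\'esentation de Weil et changement de base quadratique}, Bull. Soc. Math. France \textbf{113} (1985), 403--457.
\bibitem[Fli91]{Fli91} Y.~Flicker, \emph{On distinguished representations}, J. Reine Angew. Math. \textbf{418} (1991), 139--172.
\bibitem[FLO12]{FLO12} B.~Feigon, E.~Lapid and O.~Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012), 185--323.
\bibitem[GGP12]{GGP12} W.~T. Gan, B.~H. Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.
\bibitem[GK82]{GK82} S.~Gelbart and A.~Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. \textbf{43} (1982), 101--121.
\bibitem[GRS97]{GRS97} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. Reine Angew. Math. \textbf{487} (1997), 85--114.
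\bibitem[GT10]{GT10} W.~T. Gan and S.~Takeda, \emph{The local Langlands conjecture for $\Sp(4)$}, Int. Math. Res. Not. (2010), 2987--3038.
\bibitem[GT11a]{GT11a} W.~T. Gan and S.~Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. \textbf{173} (2011), 1841--1882.
\bibitem[GT11b]{GT11b} W.~T. Gan and S.~Takeda, \emph{Theta correspondences for $\GSp(4)$}, Represent. Theory \textbf{15} (2011), 670--718.
\bibitem[Hak91]{Hak91} J.~Hakim, \emph{Distinguished $p$-adic representations}, Duke Math. J. \textbf{62} (1991), 1--22.
\bibitem[KR92]{KR92} S.~Kudla and S.~Rallis, \emph{Ramified degenerate principal series representations for $\Sp(n)$}, Israel J. Math. \textbf{78} (1992), 209--256.
\bibitem[Lab85]{Lab85} J.-P. Labesse, \emph{Cohomologie, $L$-groupes et fonctorialit\'e}, Compositio Math. \textbf{55} (1985), 163--184.
\bibitem[Lu17]{Lu17} H.~Lu, \emph{A new proof to the period problems of $\GL(2)$}, J. Number Theory \textbf{180} (2017), 1--25.
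\bibitem[Lu18]{Lu18} H.~Lu, \emph{Theta correspondence and the Prasad conjecture for $\SL(2)$}, Pacific J. Math. \textbf{295} (2018), 477--498.
\bibitem[Lu19]{Lu19} H.~Lu, \emph{The Prasad conjectures for $\Uu_2$, $\SO_4$ and $\Sp_4$}, arXiv:1903.11793.
\bibitem[Lu20]{Lu20} H.~Lu, \emph{The Prasad conjectures for $\GSp_4$ and $\mathrm{PGSp}_4$}, Algebra Number Theory \textbf{14} (2020); arXiv:1802.10336.
\bibitem[Mat11]{Mat11} N.~Matringe, \emph{Distinguished generic representations of $\GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011), 74--95.
\bibitem[Pra92]{Pra92} D.~Prasad, \emph{Invariant forms for representations of $\GL_2$ over a local field}, Amer. J. Math. \textbf{114} (1992), 1317--1363.
\bibitem[Pra15]{Pra15} D.~Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.
\bibitem[SV17]{SV17} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).
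\end{thebibliography}
\end{document}
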